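# On the self-replicating properties of Riemann zeta zeros: unconditional laws for the variance, shape and skewness of their differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distribution of γₙ₊ₖ − γₙ over a block of M consecutive zeta zeros at height T, smoothed in the lag k. No unproved hypothesis is used. The sample variance of almost every block reproduces, up to a constant, an explicit function W whose singularities are the zeta zeros. Convergence in mean holds if and only if M/log T → ∞. The same function governs the dependence of the whole distribution on the lag at order 1/log log T, which is a second-order term in the central limit theorem for these differences. The third moments of the differences and of the zero counts have a sum asymptotic to (6 log log T/(π log T))W′. These results prove the self-replication observed numerically by Takalo. His claim that the variance has a maximum or turning point at every zero fails, for the limiting profile, at almost all zeros.

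## 1 Introduction

On the scale of the mean spacing, differences of zeta zeros are conjectured to have the pair density $1-(\sin \pi x/\pi x)^2$ [12], in agreement with computation [14]. At distances of order one, the low zeros were predicted to reappear in the statistics of the high ones [1, 2, 3], and Pérez-Marco observed this [15]. For the differences pooled over all zeros up to height $T$, the effect was proved by Rodgers on the Riemann hypothesis (RH) [16] and by Ford and Zaharescu unconditionally [5].

Takalo [19] separated the differences by lag and studied $\gamma_{n+k}-\gamma_n$ numerically in blocks of consecutive zeros. He reported that the variance peaks and the distribution flattens when the mean difference is near an ordinate, and that the skewness falls as the ordinate is crossed. He also proposed that the information in a block depends only on its length on the critical line.

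The known central limit theorems [7, 9, 18] are too coarse to detect these effects. On RH, Fujii evaluated the $2r$-th moment of $S(t+h)-S(t)$ with a main term containing $\log|\zeta(1+ih)|$ (see [11, §1.3]). For bounded $h$, however, his error $O((\log\log T)^{r-1})$ is as large as the contribution of that logarithm. Lugar, Milinovich and Quesada-Herrera [11] obtained Berry's formula for the second moment from RH and a conjecture of Chan. The third moment of $\log\zeta$ was evaluated in [4] under RH and correlation conjectures.

Here we identify the term of order $(\log\log T)^{r-1}$ for every $r$, and the corresponding term for general smooth test functions (Theorem 2). The result is unconditional, concerns the differences themselves, and holds in almost every block of length at least $\log\log T$. Theorem 1 finds the exact block size needed for the variance, Theorem 3 is a law for the skewness, and Theorem 4 shows that the claims about every zero are false in the limit. The lag is smoothed throughout, as in [5, 16].

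The main new step is Proposition 1. It shows that, after local averaging, a nonlinear function of the displacement of the zeros is linear in a sum over primes.

## 2 Notation and methods

### 2.1 Nontrivial zeros and their differences

Let $0<\gamma_1\le\gamma_2\le\cdots$ be the ordinates of the zeros $\beta+i\gamma$, counted with multiplicity. Write $N=\bar N+S$, where $\bar N$ is the smooth Riemann–von Mangoldt term. Thus $\bar N'(t)=\frac1{2\pi}\log\frac t{2\pi}+O(t^{-2})$ and $S(t)\ll\log t$. Put
$$L=\log\log T,\qquad \tau=\sqrt L/\pi,\qquad \eta=(\log T)^{-1/20}.$$

A block is a range $j<n\le j+M$ with $T<\gamma_j\le 2T$. Its nominal length is $H=2\pi M/\log T$, and we assume $1\le H\le T^{1/3}$. With $d=\bar N'(\gamma_j)$, set
$$D_n(k)=d\,(\gamma_{n+k}-\gamma_n)-k .$$
The mean over $n$ in the block is $\langle\cdot\rangle$, and the mean over $j$ is $\mathbb E_j$.

Test functions $\phi$ are real and smooth. They are supported in a subinterval of $[1,T^{1/3}]$ of length at most $B$ and satisfy $|\phi|,|\phi'|,|\phi''|\le B$. Implied constants may depend on $B$. We call $\phi$ *balanced* if $\int\phi=0$. A function $U$ of the lag is smoothed by
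$$[\phi,U]=\frac1d\sum_{k\ge1}\phi(k/d)\,U(k).$$
For $m\ge2$ let $a_m=\Lambda(m)/(\sqrt m\log m)$. The limiting profile is
$$W(h)=-\frac1{\pi^2}\sum_m a_m^2\cos(h\log m)
=-\frac{\log|\zeta(1+ih)|}{\pi^2}+\sum_p\sum_{\nu\ge2}\frac{(\nu-1)\cos(\nu h\log p)}{\pi^2\nu^2p^\nu}.$$
By the prime number theorem the series converges locally uniformly for $h>0$.

We use the norms
$$\|F\|_q=\Big(\frac1T\int_T^{2T}|F|^q\,dt\Big)^{1/q},\qquad \|F\|_*=\sup_{0\le b\le1}\Big\|\int_0^bF(t+u)\,du\Big\|_2 .$$
All estimates hold equally on $[T/A,AT]$ for fixed $A$, so translations by $O(T^{1/2})$ are harmless. Larger translations occur only in the tails of Schwartz kernels and are negligible.

### 2.2 Approximation by primes

Selberg [18] proved that, for fixed $q\in\mathbb N$ and $0<c\le1/q$,
$$\Big\|S+\frac1\pi\sum_{p\le T^c}\frac{\sin(t\log p)}{\sqrt p}\Big\|_{2q}\ll1,\qquad \|S\|_{2q}\ll\tau. \tag{1}$$
He also proved, uniformly for $0\le\alpha\le\frac12$, that
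$$\#\{\beta>\tfrac12+\alpha,\ 0<\gamma\le T\}\ll T^{1-\alpha/4}\log T. \tag{2}$$

Fix an even smooth function $0\le\hat\kappa\le1$, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Here $\hat\kappa(\xi)=\int\kappa(u)e^{-i\xi u}du$. Put $\kappa_\ell(u)=\ell\kappa(\ell u)$, $\ell_0=\frac1{100}\log T$, and
$$s=-S,\qquad P_\ell(t)=\frac1\pi\sum_m a_m\hat\kappa\Big(\frac{\log m}\ell\Big)\sin(t\log m),\qquad P=P_{\ell_0},\qquad Z_\ell=s-P_\ell .$$
For $1\le\ell\le\ell_0$ and $t\asymp T$, Tsang's convolution formula [20, Lemma 5] gives
$$(\kappa_\ell*s-P_\ell)(t)=-2\sum_{\beta>1/2}\int_0^{\beta-1/2}\operatorname{Im}\kappa_\ell(\gamma-t-i\alpha)\,d\alpha+O(T^{-1}). \tag{3}$$

We also use the standard random model, in which the $p^{it}$ are replaced by independent uniform points of the unit circle. Take a product of $r$ trigonometric sums in $m^{\pm it}$, $m\le X$, with coefficients of modulus at most $\frac12$. By termwise integration, its mean over $t$ differs from its model expectation by $O(X^{2r}/T)$. In the model, different primes make independent centred contributions, so Hoeffding's inequality bounds the moments.

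Combine this with (1) and the Chebyshev bound $\sum_{e^{i-1}<m\le e^i}a_m^2\ll1/i$. For $\ell_0/L\le\ell\le\ell_0$ we obtain
$$\begin{gathered}\|Z_{\ell_0}\|_{16}\ll1,\qquad \|Z_\ell\|_4\ll\sqrt{\log(2\ell_0/\ell)},\qquad \|P_\ell\|_4\ll\tau,\\
\|P_\ell(\cdot+v)-P_\ell\|_4\ll\log(2+|v|\ell),\qquad \|P_\ell\|_*\ll1,\qquad \|P-P_\ell\|_*\ll1/\ell .\end{gathered}\tag{4}$$
The Chebyshev bound also gives
$$\Sigma:=\sum_{m,m'}\frac{a_m^2a_{m'}^2}{1+\log^2(m/m')}\ll\sum_{i,i'\ge1}\frac1{ii'(1+(i-i')^2)}\ll1. \tag{5}$$

**Lemma 1.** *If $\ell_0/L\le\ell\le\ell_0$ and $1\le\ell'\le\ell/2$, then $\|\kappa_{\ell'}*Z_\ell\|_4\ll(\ell'/\ell_0)^{1/5}$.*

*Proof.* The function equals $\kappa_{\ell'}*s-P_{\ell'}$, which does not depend on $\ell$. Taking $\ell=\ell_0$ shows that its $L^{16}$ norm is $O(1)$.

Since $\kappa$ is real on the real axis, the Paley–Wiener bounds give
$$\operatorname{Im}\kappa_{\ell'}(x-i\alpha)\ll_A\alpha\,\ell'^2e^{\alpha\ell'}(1+\ell'|x|)^{-A}.$$
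Integrating (3) over $t$ and applying (2), we bound the $L^1$ norm by
$$\ll\ell'\log T\int_0^{1/2}\alpha e^{\alpha\ell'}T^{-\alpha/4}\,d\alpha+T^{-1}\ll\ell'/\ell_0 .$$
Interpolation between $L^1$ and $L^{16}$ finishes the proof. ∎

The next lemma says that $Z_\ell$ still averages out after multiplication by a slowly varying function. Its proof is a Littlewood–Paley decomposition.

**Lemma 2.** *Let $\ell_0/L\le\ell\le\ell_0$. Suppose that $|F|\le T$, that $\|F\|_4\ll\tau$, and that $\|F(\cdot+v)-F\|_4\ll K\log(2+|v|\ell)$ for all $v$. Then*
$$\|FZ_\ell\|_*\ll K\sqrt{\log(2\ell_0/\ell)}+\eta .$$

*Proof.* Let $\ell_i=2^{-i}\ell$, and let $I$ be the first index with $\ell_I\le\sqrt{\ell_0}$. Put $Z^{(1)}=Z_\ell$ and $\mu_1=\delta_0-\kappa_{\ell_2}$. For $i\ge2$ put $Z^{(i)}=\kappa_{\ell_{i-1}}*Z_\ell$ and $\mu_i=\kappa_{\ell_i}-\kappa_{\ell_{i+1}}$. Comparing Fourier transforms gives
$$Z_\ell=\sum_{1\le i<I}Z^{(i)}*\mu_i+\kappa_{\ell_I}*Z_\ell .$$
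By Lemma 1, the last term contributes $O(\tau\ell_0^{-1/10})$.

Let $\psi$ be the indicator of $[0,b]$. Each $\mu_i$ has total mass zero, so the $i$-th term contributes
$$\iint\big[\psi(u+v)F(t+u+v)-\psi(u)F(t+u)\big]Z^{(i)}(t+u)\,du\,d\mu_i(v).$$
By the inequalities of Minkowski and Hölder, the $L^2$ norm of this is
$$\ll\|Z^{(i)}\|_4\int\big(K\log(2+|v|\ell)+\tau|v|\big)\,d|\mu_i|(v)\ll\|Z^{(i)}\|_4\,(Ki+\tau/\ell_i).$$
Now sum over $i$, using (4) for $i=1$ and $\|Z^{(i)}\|_4\ll2^{-i/5}$ for $i\ge2$. ∎

### 2.3 Linearization of the displacements

Let $Y_n=\bar N(\gamma_n)-n+\frac12$ be the displacement of the $n$-th zero. Define the step function $y$ by $y(t)=Y_n$ on the cell $I_n=\{t:n-1<\bar N(t)\le n\}$.

For a continuous function $g$ with primitive $G$, put $\tilde g(x)=\int_{-1/2}^{1/2}g(x+v)\,dv$. Between zeros $ds=d\bar N$, and at $\gamma_n$ the function $s$ drops from $Y_n+\frac12$ to $Y_n-\frac12$. A multiple zero gives successive drops. Hence, if $t_1,t_2$ are not ordinates,
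$$\int_{t_1}^{t_2}g(s)\,d\bar N=\sum_{t_1<\gamma_n\le t_2}\tilde g(Y_n)+G(s(t_2))-G(s(t_1)). \tag{6}$$
Identities of this kind are familiar from work on Gram's law [10]. For $g=x^{2q}$ we have $\tilde g\ge g$, so (1) and (6) give $\|y\|_{2q}\ll_q\tau$.

**Proposition 1.** *Let $z$ be either $s$ or $y$. There is a constant $c_z\ll L$ such that, uniformly for real $\lambda$,*
$$\|z-P\|_*\ll\eta,\qquad \|z^2-c_z\|_*\ll1, \tag{7}$$
$$\big\|e^{i\lambda z/\tau}-e^{-\lambda^2/4}(1+i\lambda P/\tau)\big\|_*\ll(1+|\lambda|)^3\tau^{-3/2}. \tag{8}$$

*Proof.* **Step 1: (7) for $s$.** Lemma 2 with $F=1$ gives the first bound. For the second, write $s^2=P^2+2PZ+Z^2$ with $Z=Z_{\ell_0}$. Then $\|Z^2\|_*\ll1$ by (4), and $\|PZ\|_*\ll1$ by Lemma 2.

Expand $P^2$ into exponentials and let $c_s$ be its constant term. The other terms formed from two powers of one prime contribute $\ll\sum_p1/(p\log p)\ll1$. Among the terms formed from two different primes, each frequency occurs at most twice. Their contribution therefore has mean square $\ll\Sigma\ll1$.

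**Step 2: removing $Z_\ell$ from the exponential.** We may assume $|\lambda|\le\tau^{1/2}$, since otherwise (8) is trivial. Take $\ell=\ell_0/L$ and $F=e^{i\lambda P_\ell/\tau}$. Then
$$e^{i\lambda s/\tau}=F+\frac{i\lambda}\tau FZ_\ell+O\big(\lambda^2Z_\ell^2/\tau^2\big).$$
Lemma 2 applies with $K=|\lambda|/\tau$. Hence
$$\|e^{i\lambda s/\tau}-F\|_*\ll(1+\lambda^2)\tau^{-2}\log L .$$

**Step 3: linearizing $F$.** In the model, $P_\ell$ has covariance
$$\Gamma(v)=\frac1{2\pi^2}\sum_m a_m^2\,\hat\kappa\Big(\frac{\log m}{\ell}\Big)^2\cos(v\log m).$$
We have $\Gamma(0)=\tau^2/2+O(\log L)$. A Fejér majorant and (5) give $\int_{-1}^1\Gamma^2\ll\Sigma\ll1$. Put
$$c=e^{-\lambda^2\Gamma(0)/2\tau^2},\qquad R=F-c(1+i\lambda P_\ell/\tau).$$

Let $J=\lceil L\rceil$. Since $e^{4J\ell}\le T^{1/10}$, mixed moments of translates of $P_\ell$ of order at most $2J$ agree with the model up to $O(T^{-1/2})$. In particular $\|P_\ell\|_{2J}\ll\tau\sqrt J$. The Taylor series of $F$ can thus be cut after $J$ terms with $L^2$ error $(O(|\lambda|/\sqrt J))^J\ll e^{-L}$, both in $t$ and in the model. So the mean of $R(t+u)\overline{R(t+v)}$ may be computed in the model, with error $O(\tau^{-3})$.

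Let $\xi,\xi'$ be complex numbers within distance 1 of $[-\tau^{1/2},\tau^{1/2}]$. Independence and $\sum_p p^{-3/2}<\infty$ give
$$\mathbb E\,e^{i(\xi P_\ell(u)+\xi'P_\ell(v))/\tau}
=\exp\Big(-\frac{(\xi^2+\xi'^2)\Gamma(0)+2\xi\xi'\Gamma(u-v)}{2\tau^2}\Big)\Big(1+O\Big(\frac{(|\xi|+|\xi'|)^3}{\tau^3}\Big)\Big).$$
The Gaussian factor is bounded, and Cauchy's formula lets us differentiate at $\xi=0$ or $\xi'=0$. With $x=\lambda^2\Gamma(u-v)/\tau^2$, it follows that
$$\mathbb E\,R(u)\overline{R(v)}=c^2(e^x-1-x)+O\big((1+|\lambda|)^5\tau^{-3}\big).$$
As $|\Gamma|\le\Gamma(0)$, the first term is at most $x^2$. Integrating over $u,v\in[0,b]$ yields $\|R\|_*\ll(1+|\lambda|)^3\tau^{-3/2}$.

Finally, $c=e^{-\lambda^2/4}+O(\lambda^2\tau^{-2}\log L)$, and (4) lets us replace $P_\ell$ by $P$. This proves (8) for $s$.

**Step 4: passing to $y$.** Suppose $|g(x)|\le(1+|x|)^2$, and apply (6) on $[t,t+b]$. The integral $\int_t^{t+b}\tilde g(y)\,d\bar N$ is a sum of the values $\tilde g(Y_n)$ with weights in $[0,1]$. These weights differ from those in (6) at $O(1+|s(t)|+|s(t+b)|)$ indices, whose cells lie within $O(1)$ of $t$.

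Apply Cauchy–Schwarz over the $O(\log T)$ cells near $t$, and divide by $\bar N'\asymp\log T$. The moment bounds give
$$\|g(s)-\tilde g(y)\|_*\ll\tau^3(\log T)^{-1/2}.$$
For $g=x$, $x^2$ and $e^{i\lambda x/\tau}$, the function $\tilde g$ is respectively $x$, $x^2+\frac1{12}$ and $e^{i\lambda x/\tau}+O(\lambda^2/\tau^2)$. This proves (7) and (8) for $y$. ∎

## 3 Distributions of differences of zeta zeros

We first write the block statistics as integrals. For $t\in I_j$, means over $j$ and over $t$ have weights that agree up to a factor $1+O(1/\log T)$. Below, $O_1(E)$ denotes a quantity whose mean absolute value is $O(E)$.

In our ranges, $D_n(k)=Y_{n+k}-Y_n+O(T^{-1/3})$. The cells have length $d^{-1}(1+O(T^{-2/3}))$, and $v-u=k/d+O(1/d)$ for $u\in I_n$, $v\in I_{n+k}$. The cells of the block fill $[t,t+H]$ up to $O(H/\log T)$ at the ends. So if $f$ and $f'$ have polynomial growth, the moment bounds for $y$ give
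$$[\phi,\langle f(D)\rangle]=\frac1H\int_t^{t+H}\!\!\int\phi(h)f\big(y(u+h)-y(u)\big)\,dh\,du+O_1(\eta). \tag{9}$$

Define the bilinear form
$$\mathcal B(F,G)(t)=\frac1H\int_t^{t+H}G(u)\int\phi(h)F(u+h)\,dh\,du .$$
Integration by parts shows that the inner integral and its derivative in $u$ have $L^2$ norm $\ll\|F\|_*$. A second integration by parts, on each unit interval in $u$, gives
$$\|\mathcal B(F,G)\|_1\ll\|F\|_*\|G\|_* . \tag{10}$$
If $\phi$ is balanced, it has a compactly supported primitive $\Phi$, and
$$\mathcal B(1,G)=0,\qquad \mathcal B(F,1)=\frac1H\int\Phi(h)\big(F(t+h)-F(t+h+H)\big)\,dh . \tag{11}$$
In that case $\|\mathcal B(F,1)\|_1\ll\|F-c\|_*/H$ for every constant $c$.

**Lemma 3.** *We have $\mathcal B(P,P)=-\frac12\int\phi W+O_1(H^{-1/2}+\eta)$. Its mean over $t$ is $-\frac12\int\phi W+O(\eta)$.*

*Proof.* Expand into exponentials and use $\int\phi(h)m^{ih}dh\ll(\log m)^{-2}$. The constant term is $-\frac12\int\phi W+O(\ell_0^{-2})$, which gives the mean.

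Averaging over the block multiplies a term of frequency $\omega\ne0$ by $O(\min(1,1/H|\omega|))$. The terms formed from a single prime then total $O(1/H)$. The remaining terms have mean square
$$\ll\sum_m\frac{a_m^2}{\log^4m}\sum_{m'\ne m}\frac1{m'}\min\Big(1,\frac1{H^2\log^2(m'/m)}\Big)+T^{-1/2}.$$
The inner sum is $O(1/H)$. Indeed, the terms with $m/2\le m'\le2m$ contribute $\ll m^{-1}\sum_{r\ge1}\min(1,(m/Hr)^2)\ll1/H$, and the rest contribute $O(H^{-2})$. ∎

### 3.1 Variances of the distributions

Let $V(k)=\langle D(k)^2\rangle-\langle D(k)\rangle^2$. This is $d^2$ times the sample variance of $\gamma_{n+k}-\gamma_n$. With $\operatorname{sinc}x=\sin x/x$, put
$$W_H(h)=-\frac1{\pi^2}\sum_m a_m^2\Big(1-\operatorname{sinc}^2\frac{H\log m}2\Big)\cos(h\log m).$$

**Theorem 1.** *For balanced $\phi$ and $1\le H\le T^{1/3}$,*
$$\mathbb E_j\Big|[\phi,V]-\int\phi W\Big|\ll H^{-1/2}+\eta,\qquad \mathbb E_j[\phi,V]=\int\phi W_H+O(\eta).$$
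*The first mean tends to zero for every fixed balanced $\phi$ if and only if $M/\log T\to\infty$.*

*Proof.* By (9), (11), (7) and (10),
$$[\phi,\langle D^2\rangle]=\mathcal B(y^2,1)-2\mathcal B(P,P)+O_1(\eta).$$
The first term is $O_1(1/H)$ by (7) and (11). Its mean over $t$ is $O(\eta)$, because (11) is a difference of translates. Lemma 3 evaluates the second term.

Let $P^H(t)=H^{-1}\int_t^{t+H}P$. Then $\|P^H\|_2\ll1/H$. By (7), $P^H$ differs from the same average of $y$ by $O(\eta)$ in $L^2$. The cell comparison used for (9) therefore gives
$$[\phi,\langle D\rangle^2]=\int\phi(h)\big(P^H(t+h)-P^H(t)\big)^2dh+O_1(\eta).$$
The integral is $O_1(H^{-2})$, and termwise integration shows that its mean is $\int\phi\,(W-W_H)+O(\eta)$. Both estimates follow.

Suppose now that $H\to H_0<\infty$ along a sequence. The sinc factor cannot vanish for both $m=2$ and $m=3$, because $\log2/\log3$ is irrational. So $W-W_{H_0}$ is a nonconstant almost periodic function, and some balanced $\phi$ has $\int\phi W_{H_0}\ne\int\phi W$. ∎

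The mean profile $W_H$ depends on the length of the block and not on its height. This is a precise form of Takalo's principle that equal lengths carry equal information.

### 3.2 Shapes and even moments of the distributions

**Theorem 2.** *Let $\phi$ be balanced and $\log\log T\le H\le T^{1/3}$. Let $f\in C^8(\mathbb R)$ satisfy $|f^{(i)}(x)|\le B(1+|x|)^B$ for $0\le i\le8$. If $\mathcal N$ is a standard normal variable, then*
$$\mathbb E_j\Big|[\phi,\langle f(D/\tau)\rangle]-\frac{\pi^2\,\mathbb Ef''(\mathcal N)}{2\log\log T}\int\phi W\Big|\ll(\log\log T)^{-6/5}.$$

*Proof.* By (9) it is enough to prove the following for $z=y$:
$$\frac1H\int_t^{t+H}\!\!\int\phi(h)f\Big(\frac{z(u+h)-z(u)}\tau\Big)dh\,du=\frac{\mathbb Ef''(\mathcal N)}{2\tau^2}\int\phi W+O_1(\tau^{-12/5}). \tag{12}$$
The same proof gives (12) for $z=s$.

First take $f(x)=e^{i\lambda x}$. The left side is then $\mathcal B(F,\bar F)$ with $F=e^{i\lambda z/\tau}$. By (8),
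$$F=c+F_1,\qquad c=e^{-\lambda^2/4},\qquad F_1=ic\lambda P/\tau+R,\qquad \|R\|_*\ll(1+|\lambda|)^3\tau^{-3/2}.$$
Since $\phi$ is balanced, $\mathcal B(F,\bar F)=c\,\mathcal B(F_1,1)+\mathcal B(F_1,\bar F_1)$.

By (11), the first term is $O_1((1+|\lambda|)^3/H\tau)$. By (10), the second is
$$c^2\lambda^2\tau^{-2}\mathcal B(P,P)+O_1\big((1+|\lambda|)^6\tau^{-5/2}\big).$$
We have $H\gg\tau^2$ and $\mathbb Ef''(\mathcal N)=-\lambda^2c^2$. Lemma 3 therefore gives the main term of (12), with error $O_1((1+|\lambda|)^6\tau^{-5/2})$.

For general $f$, let $f_A$ be a smooth truncation of $f$ at $|x|\asymp A$, where $A=\tau^{1/(10B+10)}$. All fixed moments of $z/\tau$ are bounded, so replacing $f$ by $f_A$ changes both sides of (12) by $O_1(\tau^{-3})$. Also $\hat f_A(\lambda)\ll A^{B+1}(1+|\lambda|)^{-8}$. Fourier inversion gives (12), with error $A^{B+1}\tau^{-5/2}=\tau^{-12/5}$. ∎

To this order, the distribution of $D(k)$ varies with the lag exactly as a Gaussian of variance $\tau^2+W(k/d)$ would. The choice $f=e^{-x^2/2}$ has $\mathbb Ef''(\mathcal N)<0$, so the distributions are flatter where $W$ is large. The choice $f=x^{2r}$ gives
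$$[\phi,\langle D^{2r}\rangle]=r(2r-1)!!\,\tau^{2r-2}\int\phi W+O_1(L^{r-6/5}). \tag{13}$$
By (12), the same formula holds for the moments of $S(u+h)-S(u)$.

### 3.3 Skewnesses of the distributions

Let $\mu_3(k)$ be the third central moment of $D_n(k)$ in the block. Let $\nu_3(h)$ be the third central moment of $N(u+h)-N(u)$, for $u$ uniform in $[\gamma_j,\gamma_{j+M}]$.

**Theorem 3.** *Fix $\phi\in C_c^\infty(1,\infty)$, not necessarily balanced, and let $(\log T)^5\le H\le T^{1/3}$. Then $\mathbb E_j|[\phi,\mu_3]|\ll1$, and*
$$\mathbb E_j\Big|[\phi,\mu_3]+\int\phi\,\nu_3-\frac{6\log\log T}{\pi\log T}\int\phi W'\Big|\ll\frac{(\log\log T)^{4/5}}{\log T}.$$

This is a third-moment counterpart of the relation of French, Mello and Pandey [6], by which the count variance and the spacing variance differ by $1/6$. The identity (14) below is a form of the Palm–Khinchin relations.

*Proof.* Put $C=N(u+h)-N(u)-dh$, and let a bar denote the mean over $u$. On the lags that occur, $C$ and $D$ are $O(\log T)$. By telescoping, $\bar C$ and $\langle D\rangle$ are $O(H^{-1}\log T)$. So the central third moments may be replaced by $\overline{C^3}$ and $\langle D^3\rangle$, with error $O(\log^{-2}T)$.

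*The first bound.* Put $y_2=y^2-c_y$ and $G=y^3+3c_yy$. By (9),
$$[\phi,\langle D^3\rangle]=\frac1H\int_t^{t+H}\!\!\int\phi(h)\big(G(u+h)-G(u)\big)dh\,du+3\mathcal B(y,y_2)-3\mathcal B(y_2,y)+O_1(\eta).$$
The integral telescopes to $O(H^{-1}\log^3T)$. The bilinear terms are $O_1(1)$ by (7) and (10).

*An exact identity.* Take a finite nondecreasing sequence $(x_n)$, and let $\mathfrak n(x,l)$ count its terms in $(x,x+l]$. Counting the $n$ with $x<x_n$ and $x_{n+k}\le x+l$ gives
$$\int(\mathfrak n(x,l)-k)_+\,dx=\sum_n\big(l-(x_{n+k}-x_n)\big)_+ .$$
Let $\Psi(k,l)$ be smooth in $l$, with $l$-support in a fixed compact subset of $(0,\infty)$. Let $\Delta^2$ be the central second difference in $k$. Then
$$\Psi(\mathfrak n,l)=\Psi(0,l)+\mathfrak n\big(\Psi(1,l)-\Psi(0,l)\big)+\sum_{k\ge1}\Delta^2\Psi(k,l)\,(\mathfrak n-k)_+ .$$
Apply $\partial_l^2$ with $\mathfrak n$ held fixed, and integrate over $l$ and then $x$. The first two terms vanish, the second because $\int\mathfrak n\,dx$ is linear in $l$. Two integrations by parts give
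$$\iint(\partial_l^2\Psi)(\mathfrak n(x,l),l)\,dl\,dx=\sum_n\sum_{k\ge1}\Delta^2\Psi(k,x_{n+k}-x_n). \tag{14}$$

*Application.* Take $x_n=d\gamma_n$ for $n$ in the block, and
$$\Psi(k,l)=Q(l-k)\,\phi(l/d),\qquad Q(x)=\frac{x^5}{20}-\frac{x^3}{12}.$$
Then $\Delta^2Q=x^3$, $Q''=x^3-x/2$ and $2Q'=(x^4-x^2)/2$.

Windows and pairs that meet an end of the block contribute $O(\log^5T)$, and $d(\gamma_{j+M}-\gamma_j)=M+O(\log T)$. After division by $Md$, these end effects are $O(\log^{-2}T)$.

A summand on the right of (14) is $D^3\phi((k+D)/d)$, and only $k\ll\log T$ occur. Taylor's formula and the fifth-moment bounds turn (14) into
$$[\phi,\langle D^3\rangle]+\frac1d[\phi',\langle D^4\rangle]
=-\int\phi\,\overline{C^3}+\frac1{2d}\int\phi'\big(\overline{C^4}-\overline{C^2}\big)+O_1\Big(\frac{\tau^5}{\log^2T}\Big).$$

Now $\phi'$ is balanced, and $C=-(s(u+h)-s(u))+O(T^{-1/3})$. The interval $[\gamma_j,\gamma_{j+M}]$ differs from $[t,t+H]$ by $O(H/\log T)$ at the ends. By (12) and (13), both $[\phi',\langle D^4\rangle]$ and $\int\phi'\,\overline{C^4}$ equal $6\tau^2\int\phi'W+O_1(L^{4/5})$, while $\int\phi'\,\overline{C^2}=O_1(1)$. Hence
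$$[\phi,\langle D^3\rangle]+\int\phi\,\overline{C^3}=\frac{3\tau^2}d\int\phi W'+O_1\Big(\frac{L^{4/5}}{\log T}\Big).$$
Since $d=\frac1{2\pi}\log T+O(1)$, the theorem follows. ∎

## 4 Prime numbers and the zeta zero spectrum

We have $W(h)=-\pi^{-2}\operatorname{Re}\mathcal K(1+ih)$, where $\mathcal K(w)=\sum_{p,\nu}\nu^{-2}p^{-\nu w}$. The function $\mathcal K(w)-\log\zeta(w)+\frac14\log\zeta(2w)$ is holomorphic for $\operatorname{Re}w>\frac13$. Therefore
$$W'(h)=\frac{\mathcal K'(1+ih)-\mathcal K'(1-ih)}{2\pi^2i}$$
continues meromorphically to $\operatorname{Re}h>0$, $0\le\operatorname{Im}h\le\frac12$. Its poles there are exactly the points $\gamma+i(1-\beta)$ with $\beta\ge\frac12$, and the residues give the multiplicities. So the profile determines every zero, as does the pooled density in [5].

A simple zero on the critical line contributes to $W'(h)$ the term
$$\frac1{\pi^2}\,\frac{\gamma-h}{\frac14+(h-\gamma)^2}.$$
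This is positive below $\gamma$ and negative above it. It has the sign of a peak in the variance and, through Theorem 3, of a skew towards the zero, as observed in [19].

Ford and Zaharescu noted that the extrema of their density need not lie exactly at the ordinates. The next theorem shows that for $W$ they are almost never close.

**Theorem 4.** *Fix $r\ge1$. As $U\to\infty$, the values $W^{(r)}(\gamma)$ for $U<\gamma\le2U$ have a limiting distribution with mean zero and no atoms. In particular, each sign occurs for a positive proportion of the zeros. If $\varepsilon(U)\to0$, then only $o(U\log U)$ of these ordinates lie within $\varepsilon(U)$ of a zero of $W^{(r)}$.*

*Proof.* Let $W_{\le X}$ be the partial sum of $W$ over $m\le X$, and take $X=\exp(\log^3U)$. Partial summation from the prime number theorem, with its classical error term, gives $W^{(r)}=W_{\le X}^{(r)}+o(1)$ uniformly for $h\asymp U$.

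For fixed $X_0$, put $E=W^{(r)}-W_{\le X_0}^{(r)}$. The Montgomery–Vaughan mean value theorem [13] gives
$$\frac1U\int_{U-2}^{2U+2}(E^2+E'^2)\ll\sum_{m>X_0}\frac{\log^{2r+2}m}{m^2}+o(1).$$
A unit interval contains $O(\log U)$ ordinates, so Sobolev's inequality yields
$$\frac1{U\log U}\sum_{U<\gamma\le2U}\ \sup_{|h-\gamma|\le1}E(h)^2\ll\sum_{m>X_0}\frac{\log^{2r+2}m}{m^2}+o(1). \tag{15}$$

For fixed real $\alpha\ne0$, partial summation and (1) give $\sum_{U<\gamma\le2U}e^{i\alpha\gamma}\ll U\sqrt{\log\log U}$. Hence the vectors $(p^{i\gamma})_{p\le X_0}$ are equidistributed on the torus, as is well known [8]. Letting $X_0\to\infty$ in (15), we find that $W^{(r)}(\gamma)$ converges in distribution to
$$-\frac1{\pi^2}\operatorname{Re}\sum_p\sum_{\nu\ge1}\frac{(-i\nu\log p)^r}{\nu^2p^\nu}\,e^{i\nu\theta_p},$$
where the $\theta_p$ are independent uniform angles. This variable has mean zero. It has no atoms, because the summand for $p=2$ is a nonconstant real-analytic function of $\theta_2$ and is independent of the others.

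If $W^{(r)}$ vanishes within $\varepsilon$ of $\gamma$, then
$$|W^{(r)}(\gamma)|\le\varepsilon\sup_{|h-\gamma|\le1}|W^{(r+1)}(h)|.$$
By (15) with $X_0=1$ and $r+1$ in place of $r$, the supremum is bounded in mean square over the zeros. Since the limit law has no atom at 0, the last assertion follows. ∎

Take $r=1,2,3$. For almost all zeros $\gamma$, the variance profile has no maximum, no inflection point and no minimum of its second derivative within $o(1)$ of $\gamma$. Moreover $W''(\gamma)>0$ for a positive proportion of the zeros, so the skewness term of Theorem 3 *increases* across them. These statements concern high ordinates and do not conflict with the observations at the first zeros.

## 5 Conclusion

Almost every block of $M$ consecutive zeros replicates the zeta spectrum through the variance of its differences once $M/\log T\to\infty$, and this condition is necessary for convergence in mean. In slightly longer blocks the same profile controls the shape of the distribution, and its derivative appears in the third moment. The zeros are encoded exactly as singularities of the profile, although its extrema miss almost all of them.

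Three points remain open here. We treat smoothed lags only, and we do not evaluate the constant term of the variance. We also evaluate only the sum of the two third moments in Theorem 3, so that theorem does not by itself fix the sign of the skewness.
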